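\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{The distribution of gaps between almost primes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s conjectured that the squares of the gaps between the primes up to $x$ add up to $O(x\log x)$. We prove this bound for the integers with at most five prime factors, and we obtain an analogous result for every higher moment.
\end{abstract}

\section*{Introduction}

In 1943 Selberg \cite{Se} deduced from the Riemann hypothesis that
$$\sum_{p_n\le x}(p_{n+1}-p_n)^2\ll x(\log x)^3.$$
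By Cauchy's inequality the sum is $\gg x\log x$, and Erd\H{o}s had predicted that this lower bound gives the true order.

\begin{conj}[Erd\H{o}s \cite{Er}]
We have
$$\sum_{p_n\le x}(p_{n+1}-p_n)^2\ll x\log x.$$
\end{conj}

\noindent For the $\lambda$-th powers of the gaps the expected order is $x(\log x)^{\lambda-1}$. As the conjecture is open even under the Riemann hypothesis, one asks whether it holds for the integers that survive a sieve. Let $q$ be square-free, put $P=\phi(q)/q$, and let $\cdots<a_i<a_{i+1}<\cdots$ be the integers coprime to $q$. The estimate
\begin{equation}\label{period}
\sum_{1\le a_i\le q}(a_{i+1}-a_i)^\lambda\ll qP^{1-\lambda}
\end{equation}
is due to Hooley \cite{Ho1} when $\lambda<2$, and to Montgomery and Vaughan \cite{MV} for all $\lambda$. Aryan \cite{Ar} extended it to tuples of reduced residues. In these results the sum runs over a complete period. If $q=\prod_{p<z}p$ and a period is to fit inside $[1,x]$, then $z\ll\log x$. To reach almost primes, on the other hand, $z$ has to be a power of $x$.

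For such $z$, Friedlander \cite{F1} estimated the variance of sieve weights in short intervals; see also \cite{F2}, \cite{F3} and \cite[Section 6.10]{FI}. His method shows that $(n,n+H\log x]$ contains an almost prime for all but $O(x/H)$ integers $n\le x$. Matom\"aki \cite{Ma} obtained this, in the range $2\le H\le x^{1/100}$, with at most two prime factors. An exceptional set of size $x/H$ suffices for $\lambda<2$. At $\lambda=2$ it allows every dyadic range of $H$ to contribute $x\log x$, so the method stops at the same exponent as Hooley's.

Higher moments in short intervals have been computed in restricted ranges. Goldston and Y{\i}ld{\i}r{\i}m \cite{GY} treated truncated divisor sums in intervals of length comparable to $\log x$. Gafni and Tao \cite{GT} treated sifted integers with $z=\exp((\log x)^\beta)$ in intervals of length $(\log x)^\alpha$, where $\beta<\alpha<1$. Gorodetsky \cite{Go} found an asymptotic formula for the variance of sifted integers and left the higher moments for future study. We know of no earlier bound of the conjectured order for the gaps between almost primes with any $\lambda\ge2$. Our main result supplies one for every $\lambda$.

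\begin{theorem}\label{T1}
Let $k\ge1$ be an integer and let $1\le\lambda<k+1$. Let $b_1<b_2<\cdots$ be the integers $n\ge2$ that have at most $2k+1$ prime factors, counted with multiplicity, all of them larger than $n^{1/(8k+2)}$. Then for $x\ge3$
$$\sum_{b_i\le x}(b_{i+1}-b_i)^\lambda\asymp_{k,\lambda} x(\log x)^{\lambda-1}.$$
\end{theorem}

\noindent Subdividing a gap cannot increase the sum, so the upper bound also holds without the restriction on the size of the prime factors. The case $k=\lambda=2$ shows that \emph{Erd\H{o}s's conjecture is true for the integers with at most five prime factors}. The number of prime factors grows with $\lambda$. To avoid this one would have to find integers with a fixed number of prime factors in all intervals of length $x^{\varepsilon}$, for every $\varepsilon>0$.

We also show that the complete period in \eqref{period} can be replaced by any interval whose length is a suitable power of the largest prime factor of $q$.

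\begin{theorem}\label{T2}
Let $k\ge1$ be an integer, $1\le\lambda<k+1$, $\varepsilon>0$ and $z\ge2$. Suppose that all prime factors of $q$ are less than $z$, and let $I$ be any set of $x\ge z^{4k+\varepsilon}$ consecutive integers. Then
\begin{equation}\label{local}
\sum_{a_i\in I}(a_{i+1}-a_i)^\lambda\ll xP^{1-\lambda},
\end{equation}
with a constant depending only on $k$, $\lambda$ and $\varepsilon$. If $P\to0$ and $\log x/\log z\to\infty$, then for each fixed $\lambda>1$
\begin{equation}\label{asym}
\sum_{a_i\in I}(a_{i+1}-a_i)^\lambda\sim\Gamma(\lambda+1)\,xP^{1-\lambda}.
\end{equation}
\end{theorem}

\noindent In particular, Erd\H{o}s's bound holds for the integers up to $x$ with no prime factor below $x^{1/8-\varepsilon}$. For a complete period, \eqref{asym} follows from \cite{Ho2} and \cite{MV}.

Now let $F\in\Z[t]$ have degree $s\ge1$ and no fixed prime divisor, and let $\nu(d)$ be the number of its roots modulo $d$.

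\begin{theorem}\label{T3}
There is a constant $\kappa=\kappa(s)$ with the following property. Let $k,\lambda,z,q$ be as in Theorem \ref{T2}, let the $a_i$ be the integers $n$ with $(F(n),q)=1$, and put $P=\prod_{p\mid q}(1-\nu(p)/p)$. Then \eqref{local} holds for every set $I$ of $x\ge z^{\kappa k}$ consecutive integers, with a constant depending only on $F$, $k$ and $\lambda$.
\end{theorem}

\noindent For example, $F(t)=t(t+2)$ gives the bound $x(\log x)^{2(\lambda-1)}$ for twin almost primes. Theorem \ref{T1} will be deduced from the following bound for the exceptional set.

\begin{theorem}\label{T4}
For each integer $k\ge1$ there are constants $c,C>0$ with the following property. Let $X\ge3$ and $h=H\log X\le X$ be integers, with $H\ge1$. Then $(n,n+h]$ contains at least $cH$ of the numbers $b_i$ for all integers $n\in(X,2X]$, apart from
$$O_k\bigg(\frac{X}{H^k}\Big(1+\frac{(\log 2H)^C}{\log X}\Big)\bigg)$$
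exceptions.
\end{theorem}

\noindent The proofs rest on a bound for the $2k$-th moment of a lower bound sieve weight in short intervals. Over a complete period we obtain it by adapting the strategy of \cite{MV}, in which small primes are handled by Fourier analysis and large primes by approximate independence. The large sieve then transfers the bound to a much shorter range, losing only a constant factor.

\section{A Fourier estimate}

This section gives a moment bound that applies to every modulus. It has the right dependence on the length of the interval but loses a power of $P^{-1}$, so we will use it only for the small prime factors of $q$.

Sections 1--4 are written for the polynomial $F$ of Theorem \ref{T3}. For the other theorems, $F(t)=t$. Let $q$ be square-free. Primes with $\nu(p)=0$ can be removed from $q$, so we assume that $1\le\nu(p)\le\min(s,p-1)$ for $p\mid q$. For $r\mid q$ put
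$$P(r)=\prod_{p\mid r}\Big(1-\frac{\nu(p)}p\Big),\qquad \omega_r(n)=\#\{p\mid r:\ p\mid F(n)\},$$
and write $P=P(q)$. The letter $C$ denotes a positive constant that may change from line to line. We have
\begin{equation}\label{P}
\exp\Big(-C\sum_{p\mid r}\frac1p\Big)\le P(r)\le\exp\Big(-\sum_{p\mid r}\frac1p\Big),
\end{equation}
where $C$ depends only on $s$. In particular $\prod_{p\mid r}(1+K/p)\le P(r)^{-K}$ for $K\ge0$.

For a periodic function $f$ on $\Z$ we write $\E f$ for its mean value, and we put
$$\|f\|_t=(\E|f|^t)^{1/t},\qquad \Delta_hf(n)=\sum_{m=1}^hf(n+m)-h\,\E f.$$
By a \emph{$q$-function} we mean a real function of $n$ that depends only on $(F(n),q)$. M\"obius inversion expresses it as a divisor sum, and if $|f|\le B^{\omega_q}$ then
\begin{equation}\label{mob}
f(n)=\sum_{d\mid(F(n),q)}f_d,\qquad |f_d|\le(B+1)^{\omega(d)}.
\end{equation}
Here $\omega(d)$ is the number of prime factors of $d$. We say that $f$ has \emph{level} $D$ if $f_d=0$ for $d>D$.

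Our first lemma is the Fundamental Lemma of \cite{MV}, stated for periodic functions.

\begin{lemma}\label{fund}
Let $r_1,\dots,r_\ell$ be square-free, with least common multiple $r$, and suppose that each prime factor of $r$ divides at least two of the $r_i$. If $R_i$ has period $r_i$, then
$$\sum_{n\bmod r}\ \prod_{i=1}^\ell|R_i(n)|\le\prod_{i=1}^\ell\Big(\sum_{n\bmod r_i}|R_i(n)|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Otherwise choose $p\mid r$, fix $n$ modulo $r/p$, and sum over $n$ modulo $p$. Apply Cauchy's inequality to two of the factors with $p\mid r_i$, and bound each of the other such factors by its $\ell^2$ norm in the variable $n\bmod p$. Every $R_i$ with $p\mid r_i$ is thereby replaced by a function of period $r_i/p$ with the same $\ell^2$ norm. The lemma follows by induction on $\omega(r)$.
\end{proof}

\begin{lemma}\label{fourier}
Let $f$ be a $q$-function with $|f|\le B^{\omega_q}$. Then for all integers $h,k\ge1$
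$$\|\Delta_hf\|_{2k}\le h^{1/2}P^{-C},$$
where $C$ depends only on $s$, $k$ and $B$.
\end{lemma}

\begin{proof}
The function $\one_{d\mid F(n)}$ has period $d$, and its Fourier coefficients have modulus at most $\nu(d)/d$. Put $K=s(B+1)$ and $e(\alpha)=e^{2\pi i\alpha}$. By \eqref{mob},
$$f(n)=\sum_{r\mid q}\ \sum_{\substack{a\bmod r\\(a,r)=1}}\hat f\Big(\frac ar\Big)e\Big(\frac{an}r\Big),\qquad
\Big|\hat f\Big(\frac ar\Big)\Big|\le\sum_{r\mid d\mid q}\frac{K^{\omega(d)}}d\le\frac{K^{\omega(r)}}rP^{-K}.$$
The term $r=1$ is $\E f$. Hence $\Delta_hf=\sum_{r\mid q,\,r>1}R_r$, where
$$R_r(n)=\sum_{\substack{a\bmod r\\(a,r)=1}}\hat f\Big(\frac ar\Big)E_h\Big(\frac ar\Big)e\Big(\frac{an}r\Big),\qquad E_h(\alpha)=\sum_{m=1}^he(m\alpha).$$
If $u$ is the least non-negative residue of $h$ modulo $r$, Parseval's identity gives $\sum_{0<a<r}|E_h(a/r)|^2=u(r-u)\le rh$. Applying it again, we get
$$\sum_{n\bmod r}|R_r(n)|^2\le hK^{2\omega(r)}P^{-2K}.$$
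Now expand $\E(\Delta_hf)^{2k}$. If some prime divides exactly one of $r_1,\dots,r_{2k}$, then no sum of reduced fractions $a_i/r_i$ is an integer, and so $\E(R_{r_1}\cdots R_{r_{2k}})=0$. To the remaining terms we apply Lemma \ref{fund}. This yields
\begin{align*}
\E(\Delta_hf)^{2k}&\le h^kP^{-2kK}\sum_{r_1,\dots,r_{2k}\mid q}\frac{K^{\omega(r_1)+\cdots+\omega(r_{2k})}}{[r_1,\dots,r_{2k}]}\\
&\le h^kP^{-2kK}\prod_{p\mid q}\Big(1+\frac{(K+1)^{2k}}p\Big)\le h^kP^{-C}.\qedhere
\end{align*}
\end{proof}

\section{An estimate for the large primes}

Here we suppose that every prime factor of $q$ is much larger than $h$. Different shifts of $q$-functions then behave like independent random variables, and we recover the usual moment inequality for such variables, with a small error.

\begin{lemma}\label{indep}
There is a constant $A_0=A_0(F)$ with the following property. Suppose that $p\ge y\ge(2h)^{A_0}$ for all $p\mid q$. Let $g_1,\dots,g_h$ be $q$-functions such that
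$$\E g_m=0,\qquad |g_m|\le u_m2^{\omega_q},\qquad \E|g_m|^t\le v_m\quad(2\le t\le2k),$$
and put $U=\sum_m u_m$ and $V=\sum_m v_m$. Then
$$\frac1q\sum_{n\bmod q}\Big(\sum_{m=1}^hg_m(n+m)\Big)^{2k}\ll V^k+V+y^{-1}P^{-C}U^{2k},$$
where $C$ and the implied constant depend only on $F$ and $k$.
\end{lemma}

\begin{proof}
Let $M$ be an integer larger than the diameter of the set of complex roots of $F$. As Aryan \cite{Ar} does for tuples, we separate the values of $m$ into residue classes modulo $M$. By Minkowski's inequality it is enough to treat one class. If $m\ne m'$ lie in the same class, then $F(t+m)$ and $F(t+m')$ have no common root. Their resultant is therefore a non-zero integer, of modulus less than $(2h)^{A_0}$ for a suitable $A_0$. Consequently no prime factor of $q$ divides both $F(n+m)$ and $F(n+m')$.

Let $m_1,\dots,m_\ell$ be distinct members of the class, with $\ell\le2k$, and let $\psi_1,\dots,\psi_\ell$ be $q$-functions with $|\psi_i|\le(4^k)^{\omega_q}$. For $d_1,\dots,d_\ell\mid q$, consider the integers $n$ such that $d_i\mid F(n+m_i)$ for all $i$. They have density $\prod_i\nu(d_i)/d_i$ if the $d_i$ are pairwise coprime, and otherwise there are none. By \eqref{mob}, with $K=s(4^k+1)$, we obtain
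\begin{align}
\Big|\E\prod_i\psi_i(n+m_i)-\prod_i\E\psi_i\Big|
&\le\sum_{\substack{d_1,\dots,d_\ell\mid q\\ \text{not pairwise coprime}}}\ \prod_i\frac{K^{\omega(d_i)}}{d_i}\notag\\
&\le\binom\ell2P^{-\ell K}\sum_{p\ge y}\frac{K^2}{p^2}\ll y^{-1}P^{-C}.\label{near}
\end{align}

Expand the $2k$-th power. Each term has the form $\prod_{i\le\ell}g_{m_i}(n+m_i)^{t_i}$, with distinct $m_i$ and $t_1+\cdots+t_\ell=2k$. By \eqref{near} its mean is
$$\prod_i\E g_{m_i}^{t_i}+O\Big(y^{-1}P^{-C}\prod_iu_{m_i}^{t_i}\Big).$$
The errors add up to $O(y^{-1}P^{-C}U^{2k})$. The main term vanishes unless every $t_i\ge2$. In that case $\ell\le k$, and its modulus is at most $\prod_iv_{m_i}$. So the main terms contribute $\ll\sum_{\ell=1}^kV^\ell\ll V^k+V$.
\end{proof}

\section{Moments of sieve weights}

We now use the two estimates together. The result applies to functions that, like sieve weights, are concentrated on those $n$ for which $F(n)$ has no small prime factor. We prove it for a complete period and then pass to intervals.

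Given $w>1$, put $w_j=w^{2^{-j}}$ and divide the prime factors of $q$ into the blocks
$$Q_0=\prod_{\substack{p\mid q\\p\ge w}}p,\qquad Q_j=\prod_{\substack{p\mid q\\w_j\le p<w_{j-1}}}p\quad(j\ge1).$$
Write $N_j=\omega_{Q_j}$. For $n$ uniformly distributed modulo $q$ the $N_j(n)$ are independent. By Mertens' theorem $\sum_{p\mid Q_j}1/p\ll1$ for $j\ge1$. We consider the following conditions, in which $B\ge1$.
\begin{itemize}
\item[(W1)] $\sum_{p\mid Q_0}1/p\le B$.
\item[(W2)] $f$ is a $q$-function and $|f|\le B\,2^{\omega_q}$.
\item[(W3)] $f(n)=0$ whenever $1\le N_j(n)\le j$ for some $j\ge1$.
\end{itemize}

\begin{lemma}\label{moment}
Assume {\rm(W1)--(W3)}, and let $h$ be an integer with $H=hP\ge1$. Then
$$\E|\Delta_hf|^{2k}\ll H^k\big(1+P(\log2H)^C\big),$$
where $C$ and the implied constant depend only on $F$, $k$ and $B$.
\end{lemma}

\begin{remark}
Lemma \ref{fourier} alone gives $H^kP^{-C}$. This is too weak when $H$ is bounded, and that is the range which dominates the moments of the gaps.
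\end{remark}

\begin{proof}
For $j\ge0$ put $G_j=0$ if $1\le N_j\le j$, and $G_j=2^{N_j}$ otherwise. Then $|f|\le B\prod_jG_j$. By \eqref{P} we have $P(Q_j)\gg1$, so for $1\le t\le2k$
\begin{equation}\label{G}
\E G_j^t\le P(Q_j)+2^{-j}\,\E\,2^{(t+1)N_j}\le P(Q_j)\big(1+O(2^{-j})\big).
\end{equation}

Let $y=(2h)^A$, where $A\ge\max(A_0,2)$ will be chosen in terms of $F$ and $k$. We factor $q=q_1q_2$ as follows. If $w<y$, take $q_2=1$. Otherwise take $q_2=Q_0\cdots Q_J$, where $J$ is the largest index with $w_J\ge y$; the prime factors of $q_1$ are then less than $y^2$. Put $P_i=P(q_i)$. In both cases the prime factors of $q_2$ are at least $y$, and \eqref{P} and (W1) give
\begin{equation}\label{P1}
P_1^{-1}\ll(\log2h)^C.
\end{equation}
Let $W_i$ be the product of the $G_j$ over the blocks that make up $q_i$. It is a $q_i$-function with values in $\{0\}\cup[1,\infty)$, and by \eqref{G}
\begin{equation}\label{W}
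|f|\le BW_1W_2,\qquad W_i\le2^{\omega_{q_i}},\qquad \E W_i^t\ll P_i\quad(1\le t\le2k).
\end{equation}

Identify $n\bmod q$ with the pair $(n_1\bmod q_1,\ n_2\bmod q_2)$, and let $g(n_1)$ be the mean of $f(n_1,n_2)$ over $n_2$. Then
$$\Delta_hf(n)=\Delta_hg(n_1)+R(n_1,n_2),$$
where
$$R(n_1,n_2)=\sum_{m=1}^h\big(f(n_1+m,n_2+m)-g(n_1+m)\big).$$
The function $g$ is a $q_1$-function, and $|g|\ll P_2W_1$ by \eqref{W}. From Lemma \ref{fourier} and \eqref{P1} we get
\begin{equation}\label{first}
\E|\Delta_hg|^{2k}\ll P_2^{2k}h^kP_1^{-C}\ll H^kP^k(\log2h)^C.
\end{equation}

Next put $Z(n_1)=\sum_{m=1}^hW_1(n_1+m)^{2k}$. Applying Lemma \ref{fourier} to $W_1^{2k}$, and using \eqref{P1} and \eqref{W}, we find that
\begin{equation}\label{Z}
\|Z\|_{2k}\le h\,\E W_1^{2k}+h^{1/2}P_1^{-C}\ll hP_1.
\end{equation}
Fix $n_1$, and apply Lemma \ref{indep} to the $q_2$-functions $g_m(n_2)=f(n_1+m,n_2)-g(n_1+m)$. By \eqref{W} we may take
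$$u_m\ll W_1(n_1+m)^{2k},\qquad v_m\ll P_2W_1(n_1+m)^{2k}.$$
The mean of $R^{2k}$ over $n_2$ is therefore
$$\ll(P_2Z(n_1))^k+P_2Z(n_1)+y^{-1}P_2^{-C}Z(n_1)^{2k},$$
where this $C$ does not depend on $A$. We average over $n_1$, using \eqref{Z} and $P_2^{-1}\le P^{-1}\le h$, and obtain
$$\E R^{2k}\ll H^k+H+y^{-1}h^{C+2k}\ll H^k$$
on choosing $A\ge C+2k$. Finally, $\log2h=\log2H+\log P^{-1}$, so the right-hand side of \eqref{first} is $\ll H^k(1+P(\log2H)^C)$.
\end{proof}

To pass to an interval we use the familiar device of raising a sum to a power before applying the large sieve.

\begin{lemma}\label{transfer}
Let $f$ be a $q$-function of level $D\ge1$, and let $I$ be a set of $x$ consecutive integers. Then for every $h\ge1$
$$\sum_{n\in I}|\Delta_hf(n)|^{2k}\le(x+D^{2k})\,\E|\Delta_hf|^{2k}.$$
\end{lemma}

\begin{proof}
The function $\Delta_hf$ is a linear combination of the $e(an/d)$ with $d\le D$. Hence $(\Delta_hf(n))^k=\sum_\alpha c_\alpha e(\alpha n)$, where $\alpha$ runs over distinct fractions modulo $1$ with denominators at most $D^k$. These are $D^{-2k}$-spaced modulo $1$. For $\theta$-spaced points the large sieve \cite{MVls}, in its dual form, states that
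$$\sum_{n\in I}\Big|\sum_\alpha c_\alpha e(\alpha n)\Big|^2\le(x+\theta^{-1})\sum_\alpha|c_\alpha|^2.$$
By Parseval's identity $\sum_\alpha|c_\alpha|^2=\E|\Delta_hf|^{2k}$.
\end{proof}

\section{A lower bound sieve}

In this section we construct weights that satisfy (W2) and (W3). For the primes below $w$ we use the Brun--Hooley sieve \cite{FH}. The weight attached to the larger primes is left free, so that a more efficient sieve can be inserted later. Two sieves are combined for the same purpose in \cite{Ma}.

Put $q'=q/Q_0$, and let $\beta\ge2$ be an even integer. Let $D\ge1$, and let $\sigma$ be a real function satisfying
\begin{equation}\label{sigma}
\sigma(n)=\sum_{\substack{d\mid(F(n),Q_0)\\d\le D}}\sigma_d,\qquad|\sigma_d|\le1,\qquad\sigma(n)\le1,\qquad\E\sigma\ge0.
\end{equation}
Define
$$\mathcal S=\{n\in\Z:\ (F(n),q')=1,\ \sigma(n)>0\}.$$

\begin{lemma}\label{weights}
There is a $q$-function $f\le\one_{\mathcal S}$ of level $Dw^{2\beta+10}$ that satisfies {\rm(W2)} with $B=2$ and {\rm(W3)}, and for which
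$$\E f\ge P(q')\big(\E\sigma-C_12^{-\beta}\big).$$
Here $C_1>0$ depends only on $s$.
\end{lemma}

\begin{proof}
For $j\ge1$ put $\beta_j=\beta+2j$ and
$$\chi_j=\one_{N_j=0},\qquad U_j=\sum_{i=0}^{\beta_j}(-1)^i\binom{N_j}i,\qquad T_j=\binom{N_j}{\beta_j+1}.$$
Since $\beta_j$ is even, $U_j=\binom{N_j-1}{\beta_j}$ when $N_j\ge1$. Thus $\chi_j\le U_j\le\chi_j+T_j$, and $U_j=T_j=0$ when $1\le N_j\le\beta_j$. Define
$$\chi=\prod_{j\ge1}\chi_j,\qquad\rho=\prod_{j\ge1}U_j,\qquad\tau=\sum_{j\ge1}T_j\prod_{\substack{i\ge1\\ i\ne j}}U_i,\qquad f=\rho\sigma-\tau.$$
Then (W3) holds. The identity $\rho-\chi=\sum_j(U_j-\chi_j)\prod_{i<j}\chi_i\prod_{i>j}U_i$ shows that $\rho-\tau\le\chi\le\rho$. It follows that $f\le\chi$, and that $f\le0$ wherever $\sigma\le0$. Hence $f\le\one_{\mathcal S}$.

The binomial coefficient $\binom{N_j}i$ counts the divisors of $(F(n),Q_j)$ with $i$ prime factors. So $\rho$ and $\tau$ are sums over $d\mid(F(n),q')$, and only those $d$ with $\omega((d,Q_j))\le\beta_j+1$ for all $j$ occur. The coefficients have modulus at most $1$, because different terms of $\tau$ involve different $d$. This gives (W2). It also gives the level, since
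$$\sum_{j\ge1}(\beta+2j+1)2^{1-j}=2\beta+10.$$

Lastly,
$$\E T_j\le\frac{1}{(\beta_j+1)!}\Big(\sum_{p\mid Q_j}\frac sp\Big)^{\beta_j+1}\ll_s2^{-\beta_j}P(Q_j),$$
and so $\E U_j\le P(Q_j)(1+O_s(2^{-\beta_j}))$. By independence $\E\tau\le C_12^{-\beta}P(q')$, while $\E(\rho\sigma)=\E\rho\,\E\sigma\ge P(q')\E\sigma$.
\end{proof}

\begin{lemma}\label{master}
Assume {\rm(W1)} and \eqref{sigma}, and suppose that
$$\E\sigma\ge2C_12^{-\beta},\qquad x\ge\big(Dw^{2\beta+10}\big)^{2k}.$$
Let $I$ be a set of $x$ consecutive integers, and let $h$ be an integer with $H=hP\ge1$. Then
$$\#\big\{n\in I:\ |\mathcal S\cap(n,n+h]|<cH\big\}\ll xH^{-k}\big(1+P(\log2H)^C\big),$$
where $c>0$, $C$ and the implied constant depend only on $F$, $k$, $B$ and $\beta$.
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{weights}, and put $c=C_12^{-\beta-1}$, so that $h\,\E f\ge2cH$. Since $f\le\one_{\mathcal S}$, every $n$ that is counted satisfies $\Delta_hf(n)<-cH$. The number of such $n$ is at most $(cH)^{-2k}\sum_{n\in I}|\Delta_hf(n)|^{2k}$. Now apply Lemmas \ref{transfer} and \ref{moment}.
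\end{proof}

When $F(t)=t$ we will build $\sigma$ from the Rosser--Iwaniec linear sieve, which we quote from \cite{Iw} and \cite[Chapters 11 and 12]{FI}. As usual, $\gamma$ is Euler's constant.

\begin{lemma}\label{linear}
Let $r$ be square-free, with all prime factors less than $z$. For $u$ in the respective ranges below there are functions $\sigma^\pm(n)=\sum_{d\mid(n,r),\,d\le z^u}\sigma_d^\pm$, with $|\sigma_d^\pm|\le1$, such that $\sigma^-(n)\le\one_{(n,r)=1}\le\sigma^+(n)$ and
\begin{align*}
\E\sigma^+&\le\Big(\frac{2e^\gamma}u+o(1)\Big)\frac{\phi(r)}r&&(1\le u\le3),\\
\E\sigma^-&\ge\Big(\frac{2e^\gamma\log(u-1)}u-o(1)\Big)\frac{\phi(r)}r&&(2\le u\le4).
\end{align*}
The terms $o(1)$ tend to zero as $z\to\infty$, uniformly in $r$ and $u$.
\end{lemma}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

Let $\delta(n)$ be the distance from $n$ to the least $a_i>n$. We first show that, under the hypotheses of either theorem,
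\begin{equation}\label{tail}
\#\{n\in I:\ \delta(n)>h\}\ll xH^{-k}(\log2H)^C\qquad(H=hP\ge1).
\end{equation}

For Theorem \ref{T3}, apply Lemma \ref{master} with $w=z$, $D=1$ and $\sigma=1$, choosing $\beta=\beta(s)$ so that $2C_12^{-\beta}\le1$. This gives \eqref{tail} with $\kappa=4\beta+20$.

For Theorem \ref{T2} we may suppose that $\varepsilon\le1$. Put
$$\eta=\frac{\varepsilon}{4k},\qquad D=z^{2+\eta},\qquad w=z^{\eta/(2\beta+10)},$$
so that $(Dw^{2\beta+10})^{2k}=z^{4k+\varepsilon}\le x$. Let $\sigma$ be the function $\sigma^-$ of Lemma \ref{linear} with $r=Q_0$ and $u=2+\eta$. Then every member of $\mathcal S$ is coprime to $q$. For fixed $\beta$ and $z\to\infty$, Mertens' theorem gives (W1) with a fixed $B$, and also
$$\E\sigma\ge\Big(\frac{2e^\gamma\log(1+\eta)}{2+\eta}-o(1)\Big)\frac{\eta}{2\beta+10}.$$
We fix $\beta=\beta(\eta)$ so large that this exceeds $2C_12^{-\beta}$ for all large $z$. Lemma \ref{master} then gives \eqref{tail}. If $z$ is bounded, then so is $\delta(n)\le q$, and \eqref{tail} is trivial.

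\begin{proof}[Proof of \eqref{local}]
Summing \eqref{tail} over $h=2^j\lceil P^{-1}\rceil$ with $j\ge0$, we get
\begin{equation}\label{delta}
\sum_{n\in I}(P\delta(n))^\mu\ll x+x\sum_{j\ge0}2^{j(\mu-k)}(j+1)^C\ll_\mu x\qquad(0\le\mu<k).
\end{equation}

Let $x_0$ be the least value of $x$ that the theorem allows. We claim that every gap has length $O(x_0)$. Indeed, if $g=a_{i+1}-a_i\ge4x_0$, then $\delta(n)>\lceil g/2\rceil$ for the $x_0$ integers starting at $a_i$. Applying \eqref{tail} to these integers shows that $gP\ll1$. By \eqref{P} we then have $g\ll(\log z)^C\ll x_0$.

The gaps that start in $I$ therefore lie in an interval $I'\supseteq I$ of length $O(x)$. For a gap of length $g$ we have
\begin{equation}\label{gap}
\frac{g^\lambda}{\lambda}\le\sum_{a_i\le n<a_{i+1}}\delta(n)^{\lambda-1}=\sum_{j=1}^gj^{\lambda-1}\le\frac{g^\lambda}\lambda+g^{\lambda-1}.
\end{equation}
So \eqref{local} follows, for both theorems, from \eqref{delta} with $\mu=\lambda-1$ and $I'$ in place of $I$.
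\end{proof}

\begin{proof}[Proof of \eqref{asym}]
We find the limiting distribution of $P\delta(n)$ by the method of Hooley \cite{Ho2} and Gallagher \cite{Ga}. Fix $t>0$ and an integer $\ell\ge1$. Put $h=\lfloor t/P\rfloor$, which tends to infinity, and let $L(n)$ be the number of $a_i$ in $(n,n+h]$. The fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives, uniformly in $m_1,\dots,m_\ell$ as $\log x/\log z\to\infty$,
$$\#\Big\{n\in I:\ \Big(\prod_i(n+m_i),q\Big)=1\Big\}=(1+o(1))\,x\prod_{p\mid q}\Big(1-\frac{\nu_p}p\Big).$$
Here $\nu_p$ is the number of classes modulo $p$ occupied by the $m_i$, and both sides vanish if some $\nu_p=p$.

Let $q_1$ be the product of the primes $p\le h$ dividing $q$, and put $q_2=q/q_1$ and $P_i=P(q_i)$. Let $L_1(n)$ be the number of integers in $(n,n+h]$ coprime to $q_1$. If the $m_i$ are distinct members of $[1,h]$, the primes dividing $q_2$ contribute $(1+O(1/h))P_2^\ell$ to the product above. Summing over such $m_i$, we get
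$$\frac1x\sum_{n\in I}\binom{L(n)}\ell=(1+o(1))P_2^\ell\,\E\binom{L_1}\ell.$$
Since $P_1^{-1}\ll\log h$, we have $hP_1\to\infty$, and Lemma \ref{fourier} gives $\|L_1-hP_1\|_{2\ell}=o(hP_1)$. The right-hand side therefore tends to $t^\ell/\ell!$. By the Bonferroni inequalities, the proportion of $n\in I$ with $L(n)=0$, that is, with $P\delta(n)>t$, tends to $e^{-t}$.

Take $\varepsilon=1$ and a fixed $k>\lambda$. The bound \eqref{delta} with $\mu=\lambda$ shows that $(P\delta(n))^{\lambda-1}$ is uniformly integrable, so
$$\frac1x\sum_{n\in I}(P\delta(n))^{\lambda-1}\longrightarrow\int_0^\infty t^{\lambda-1}e^{-t}\,dt=\Gamma(\lambda).$$
Now sum \eqref{gap} over $a_i\in I$. The gaps at the two ends of $I$ cause an error $O(x_0^\lambda)=o(x)$. By \eqref{local}, the terms $g^{\lambda-1}$ add up to $O(xP^{1-\max(1,\lambda-1)})=o(xP^{1-\lambda})$. This proves \eqref{asym}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T4}}

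To reduce the number of prime factors to $2k+1$, we apply Lemma \ref{master} with Richert's logarithmic weights \cite{Ri}. Repeated prime factors need a separate argument, because the exceptional set we are aiming for is so small.

\begin{proof}[Proof of Theorem \ref{T4}]
We may suppose that $H$, and hence $X$, is large in terms of $k$. Put
$$Y=X^{1/(2k+1/3)},\qquad D=X^{1/(2k+1/4)},\qquad z=D^{1/4}=X^{1/(8k+1)},$$
and let $w=D^{1/(8k(2\beta+10))}$. Then $(Dw^{2\beta+10})^{2k}=X$, and $w<\min(z,D/Y)$ when $\beta$ is large in terms of $k$. Take $F(t)=t$ and $q=\prod_{p<Y}p$. Then
$$P\sim\frac{e^{-\gamma}(2k+1/3)}{\log X},$$
so that $H\le hP\ll H$. For fixed $\beta$, condition (W1) holds with a fixed $B$.

Let $\sigma^-$ be the lower bound function of Lemma \ref{linear}, of level $D$, for the primes in $[w,z)$. For each prime $p\in[z,Y)$, let $\sigma_p^+$ be the upper bound function, of level $D/p$, for the primes in $[w,\min(z,D/p))$. We have $u=4$ in the first case and $1\le u\le3$ in the second. By Mertens' theorem,
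$$\E\sigma^-\ge(2e^\gamma\log3-o(1))\frac{\log w}{\log D},\qquad\E\sigma_p^+\le(2e^\gamma+o(1))\frac{\log w}{\log(D/p)}.$$
Define
$$\sigma(n)=\sigma^-(n)-\frac23\sum_{z\le p<Y}\Big(1-\frac{\log p}{\log Y}\Big)\one_{p\mid n}\,\sigma_p^+(n).$$
This is a sum over the divisors $d\le D$ of $(n,Q_0)$. Its coefficients have modulus at most $1$, since a divisor arising from the $p$-th term has $p$ as its only prime factor $\ge z$. Also $\sigma\le\sigma^-\le1$. Since $Y<D=z^4$,
\begin{align*}
\E\sigma&\ge\frac{2e^\gamma\log w}{\log D}\bigg(\log3-\frac23\sum_{z\le p<Y}\frac1p\cdot\frac{1-\log p/\log Y}{1-\log p/\log D}-o(1)\bigg)\\
&\ge\frac{2e^\gamma}{8k(2\beta+10)}\Big(\log3-\frac23\log4-o(1)\Big).
\end{align*}
As $3^3>4^2$, we can fix $\beta=\beta(k)$ so that $\E\sigma\ge2C_12^{-\beta}$ for large $X$. By Lemma \ref{master}, there is a constant $c_0=c_0(k)>0$ such that
\begin{equation}\label{many}
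|\mathcal S\cap(n,n+h]|\ge c_0H
\end{equation}
for all $n\in(X,2X]$ outside an exceptional set of the required size.

Let $m\in\mathcal S\cap(X,3X]$. Since $(m,q')=1$ and $\sigma^-(m)>0$, every prime factor of $m$ is at least $z>m^{1/(8k+2)}$. Thus $\sigma_p^+(m)\ge1$ for all $p$, and the inequality $\sigma(m)>0$ gives
$$\sum_{p\mid m,\ p<Y}\Big(1-\frac{\log p}{\log Y}\Big)<\frac32.$$
Suppose that $p^2\nmid m$ for all $p\in[z,Y)$. Then the sum above is at least $\Omega(m)-\log m/\log Y$, where $\Omega(m)$ counts prime factors with multiplicity. Hence
$$\Omega(m)<\frac32+2k+\frac13+o(1)<2k+2,$$
and $m$ is one of the $b_i$.

It remains to count the integers in $(n,n+h]$ that are divisible by $p^2$ for some $p\in[z,Y)$. Put $z_1=\max(z,H)$. The primes $p<z_1$ occur only if $H>z$, and for every $n$ they account for at most
$$\sum_{z\le p<z_1}\Big(\frac h{p^2}+1\Big)\ll\frac{H\log X}z+\frac H{\log z}=o(H)$$
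such integers. The primes $p\in[z_1,Y)$ occur only if $H<Y$. For these $p^2\ge zH>h$, so each accounts for at most one integer. Let $S(n)$ be the number of these primes for which $(n,n+h]$ contains a multiple of $p^2$. By the Chinese remainder theorem,
\begin{align*}
\sum_{X<n\le2X}\binom{S(n)}k&\le h^k\sum_{z_1\le p_1<\cdots<p_k<Y}\Big(\frac X{p_1^2\cdots p_k^2}+1\Big)\\
&\ll X\Big(\frac{H\log X}{z_1\log z_1}\Big)^k+(Y^2\log X)^k\ll X.
\end{align*}
Since $H$ is large, it follows that $S(n)\le c_0H/4$ for all but $O(XH^{-k})$ values of $n$. Together with \eqref{many}, this proves the theorem with $c=c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\delta(n)$ now be the distance from $n$ to the least $b_i>n$. Every prime is one of the $b_i$, so $\delta(n)\le n$ by Bertrand's postulate. We claim that for $T\ge1$ and integers $X\ge3$
$$\#\{X<n\le2X:\ \delta(n)>4T\log X\}\ll XT^{-k}(\log2T)^C.$$
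If $4T\log X\ge2X$, the set is empty. Otherwise $h=\lceil T\log X\rceil\le X$, and Theorem \ref{T4} applies. Since $\lambda-1<k$, summing over $T=2^j$ gives
$$\sum_{X<n\le2X}\delta(n)^{\lambda-1}\ll X(\log X)^{\lambda-1}.$$
A gap that starts at or before $x$ ends by $2x$. Using the first inequality of \eqref{gap}, and letting $X$ run through the powers of $2$, we obtain
$$\sum_{b_i\le x}(b_{i+1}-b_i)^\lambda\le\lambda\sum_{n\le2x}\delta(n)^{\lambda-1}\ll x(\log x)^{\lambda-1}.$$

For the lower bound, note that the $b_i$ in $(\sqrt x,x]$ have no prime factor below $x^{1/(16k+4)}$. By the upper bound sieve there are $O(x/\log x)$ numbers $b_i\le x$. The gaps that start at them have total length at least $x-2$, so H\"older's inequality gives
$$\sum_{b_i\le x}(b_{i+1}-b_i)^\lambda\gg x^\lambda\Big(\frac x{\log x}\Big)^{1-\lambda}=x(\log x)^{\lambda-1},$$
as required.
\end{proof}

\end{document}
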